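\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\cR{\mathcal{R}}
\def\wn{\widetilde\nabla}
\def\p{\partial}
\def\e{\varepsilon}

\begin{document}

\title[Continuous metrics and Schoen's conjecture]{A short proof of the Lee--Tam theorem on continuous metrics and Schoen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Tam proved that on a closed manifold with Yamabe invariant $\sigma_0\le 0$, a continuous metric of unit volume which is smooth with scalar curvature at least $\sigma_0$ outside a compact set of Minkowski co-dimension greater than two is isometric to a smooth Einstein metric. We give a short proof. The singular set is removed by comparing the scalar curvature of the Ricci--DeTurck flow with a finite sum of explicit barriers. The argument only needs the Hausdorff co-dimension to be greater than two.
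\end{abstract}

\maketitle

\section{Introduction}

This note concerns the continuous case of a removable singularity problem posed by Schoen.

\begin{conj}[Conjecture 1.5 in \cite{LM}]\label{conj}
Let $M^n$ be a closed manifold with $\sigma(M)\le 0$. If an $L^\infty$ metric on $M$ is smooth with nonnegative scalar curvature outside a closed submanifold of co-dimension at least three, then it is Ricci flat there and extends smoothly to $M$.
\end{conj}

An $L^\infty$ metric is a measurable metric which is uniformly equivalent to a smooth one. The Yamabe invariant $\sigma(M)$ is the supremum, over all conformal classes $\mathcal C$ of smooth metrics, of
$$
Y(\mathcal C)=\inf\Big\{\int_M\cR_g\,d\mu_g:\ g\in\mathcal C,\ \Vol(M,g)=1\Big\},
$$
where $\cR_g$ denotes the scalar curvature.

Li and Mantoulidis \cite{LM} proved the conjecture for $n=3$, and Wang, Wang and Xie \cite{WWX} have recently treated tori. In general it is false, by the examples of Cecchini, Frenck and Zeidler \cite{CFZ}. For continuous metrics, however, Lee and Tam \cite[Theorem 1.1]{LT} proved it in every dimension, together with its analogue for negative lower bounds. We give a simpler proof of their theorem, in the following slightly stronger form.

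\begin{thm}\label{main}
Let $M^n$, $n\ge3$, be a closed manifold with $\sigma_0=\sigma(M)\le0$, and let $\Sigma\subset M$ be a compact set of Hausdorff dimension less than $n-2$. Let $g_0$ be a continuous metric on $M$ of unit volume which is smooth and satisfies $\cR_{g_0}\ge\sigma_0$ on $M\setminus\Sigma$. Then there are a smooth Einstein metric $G$ on $M$, of unit volume and scalar curvature $\sigma_0$, and a bi-Lipschitz homeomorphism $\Psi:M\to M$ such that:
\begin{enumerate}
\item[(i)] On $M\setminus\Sigma$, the map $\Psi$ is smooth and $g_0=\Psi^*G$. Hence $g_0$ is Einstein there, with scalar curvature $\sigma_0$.
\item[(ii)] $\Psi$ is an isometry from the metric space $(M,d_{g_0})$ onto $(M,d_G)$.
\item[(iii)] $M$ has a smooth structure, agreeing with the given one on $M\setminus\Sigma$, in which $g_0|_{M\setminus\Sigma}$ extends to a smooth metric on $M$ with distance function $d_{g_0}$.
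\end{enumerate}
\end{thm}

In \cite{LT}, (iii) is stated for isolated singular points, and $\Sigma$ is assumed to have co-dimension at least $2+a$ for some $a>0$. This means that, for a smooth background metric, the $\e$-neighborhood $\Sigma(\e)$ has volume $O(\e^{2+a})$. A maximal $\e$-separated subset of such a $\Sigma$ has $O(\e^{2+a-n})$ points, and the $\e$-balls about these points cover $\Sigma$. So the Hausdorff dimension of $\Sigma$ is at most $\max\{n-2-a,0\}<n-2$, and Theorem \ref{main} contains \cite[Theorem 1.1]{LT}. We do not discuss the positive mass theorem which is also obtained in \cite{LT}.

We keep the outline of Lee and Tam: smooth $g_0$ by Simon's Ricci--DeTurck flow \cite{Simon}, show that the scalar curvature bound survives, compare volumes, and undo the DeTurck diffeomorphisms. For earlier uses of the flow in such problems see \cite{Bamler,ShiTam,BG19}. The difficulty is in the second step. In \cite{LT} it is overcome by combining a curvature bound $\delta/t$ with $\delta$ small \cite{HuangTam}, regularity up to $t=0$ away from $\Sigma$, a local maximum principle \cite{LTmax}, an $L^1$ monotonicity formula and a dyadic summation. Burkhardt-Guim \cite{BG24} gave a different argument, based on heat kernel estimates, for $L^\infty$ metrics on $\mathbb R^n$ close to the Euclidean metric. She asked whether, in that setting, Hausdorff dimension can replace Minkowski content.

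We use none of these tools. In the DeTurck gauge, the amount $u$ by which the scalar curvature bound fails satisfies
\begin{equation}\label{e-intro}
\p_tu-g^{ij}\wn_i\wn_ju\le-u^2,
\end{equation}
where $\wn$ is a fixed connection. The coefficients involve no derivatives of $g$, and a sum of positive supersolutions is a supersolution. Given $0<s<n-2$, we write down a supersolution which is initially infinite on a ball of radius $r$ and is $O(r^s)$ at each fixed positive time. Summing over a cover of $\Sigma$ gives $u\le0$. The regularity statements (i) and (iii) then follow from (ii) and the Myers--Steenrod theorem, so the removable singularity theorem of Smith and Yang \cite{SmithYang} is not needed either. Apart from standard formulas and textbook theorems, the only input is Simon's existence theorem, for smooth initial data.

The idea comes from the theory of the equation $\p_tu-\Delta u=-u^2$, whose removable initial singularities were studied by Brezis and Friedman \cite{BF} and by Baras and Pierre \cite{BP}. The ingredients of the barrier are classical. Supersolutions which blow up at a boundary go back to Keller \cite{Keller} and Osserman \cite{Osserman}; for adding them over a cover, compare Loewner and Nirenberg \cite{LN}; and Gaussians with perturbed exponents are used for non-divergence operators by Landis \cite{Landis}. In Ricci flow, Chen \cite{Chen} used the quadratic term to obtain local lower bounds for the scalar curvature, and Burkhardt-Guim \cite{BG26} used explicit supersolutions of the linear operator in \eqref{e-intro} to control the decay of the metric at infinity.

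Section \ref{s-prelim} sets up the flow, Section \ref{s-barrier} constructs the barrier, and Section \ref{s-proof} proves Theorem \ref{main}. Throughout, $M$ is closed and connected, of dimension $n\ge3$.

\section{Preliminaries}\label{s-prelim}

\subsection{The $h$-flow}
Let $h$ be a smooth metric on $M$ with connection $\wn$. Norms, balls and neighborhoods refer to $h$ unless indicated otherwise, and $\|\cdot\|$ is the supremum norm on $M$. A metric $g$ is \emph{$\Lambda$-close} to $h$ if $\Lambda^{-1}h\le g\le\Lambda h$. The Ricci--DeTurck flow with background $h$, or $h$-flow, is
\begin{equation}\label{e-flow}
\p_tg=-2\Ric_g+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma_{ij}^k-\widetilde\Gamma_{ij}^k\big).
\end{equation}
If $\Phi_t$ are diffeomorphisms with $\p_t\Phi_t=-W\circ\Phi_t$, then $\Phi_t^*g(t)$ is a Ricci flow. Put
$$
\Box=g^{ij}\wn_i\wn_j,\qquad L=\p_t-\Box.
$$
By the definition of $W$, we have $\Box f=\Delta_gf+W(f)$ for functions $f$. The evolution equation of the scalar curvature under Ricci flow therefore becomes
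\begin{equation}\label{e-R}
L\cR_g=2|\Ric_g|_g^2=\tfrac2n\cR_g^2+2\big|\Ric_g-\tfrac1n\cR_g\,g\big|_g^2 .
\end{equation}
Written in terms of $\wn$ \cite[Lemma 2.1]{Shi}, equation \eqref{e-flow} has the form
\begin{equation}\label{e-Shi}
Lg=g^{-1}*g*\Rm(h)+g^{-1}*g^{-1}*\wn g*\wn g,
\end{equation}
where $*$ stands for universal linear combinations of contractions.

\begin{thm}[Simon, Section 5 of \cite{Simon}]\label{t-Simon}
There is $\e_n>0$ with the following property. For each smooth metric $h$ on $M$ there are positive constants $T_0,C_1,C_2,\dots$ such that every smooth metric which is $(1+\e_n)$-close to $h$ is the initial value of a smooth $h$-flow $g(t)$ on $M\times[0,T_0]$ which is $2$-close to $h$ and satisfies $|\wn^jg(t)|\le C_jt^{-j/2}$ for all $j\ge1$.
\end{thm}

\subsection{Smoothing a continuous metric}
The next statement is Simon's construction of the flow from continuous data. We include the proof because we shall work with the approximating flows.

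\begin{prop}\label{p-flow}
Let $g_0$ be a continuous metric on $M$, smooth outside a compact set $\Sigma$, and let $\Lambda>1$. There are a smooth metric $h$, a time $T\in(0,1]$ and smooth $h$-flows $g_k(t)$, $k\ge1$, on $M\times[0,T]$ such that:
\begin{enumerate}
\item[(i)] $g_k(t)$ is $\Lambda$-close to $h$, and $g_k(0)=g_0$ outside $\Sigma(1/k)$;
\item[(ii)] $g_k$ converges in $C^\infty_{loc}(M\times(0,T])$ to an $h$-flow $g(t)$, and $g(t)\to g_0$ uniformly as $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider any flow $g(t)$ given by Theorem \ref{t-Simon} and any smooth metric $\bar g$, and let $E=g-\bar g$. By \eqref{e-Shi}, $|LE|\le c_n|\wn E|^2+C$ with $C=C(h,\bar g)$. Hence
$$
L|E|^2\le 2|E||LE|-|\wn E|^2\le C/c_n\qquad\text{where }|E|\le\delta_n:=1/(2c_n).
$$
Let $0<\delta\le\delta_n$. The maximum principle, applied up to the first time at which $\|E\|=\delta$, gives a time $T(h,\bar g,\delta)\in(0,T_0]$ such that
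\begin{equation}\label{e-C0}
\|g(0)-\bar g\|\le\delta/2\quad\Longrightarrow\quad\|g(t)-\bar g\|\le\delta\ \text{ for }t\le T(h,\bar g,\delta).
\end{equation}

Fix $\delta\le\delta_n$ so small that $\|g-h\|\le\delta$ forces $g$ to be $\min\{\Lambda,1+\e_n\}$-close to $h$, and choose $h$ with $\|g_0-h\|<\delta/2$. Let $g_k(0)=(1-\phi_k)g_0+\phi_k\gamma_k$, where the $\gamma_k$ are smooth metrics converging uniformly to $g_0$, and $\phi_k:M\to[0,1]$ is smooth, equal to $1$ near $\Sigma$ and supported in $\Sigma(1/k)$. For large $k$, Theorem \ref{t-Simon} provides flows $g_k(t)$, and \eqref{e-C0} with $\bar g=h$ gives (i) for some $T\le1$. By the derivative bounds, a subsequence converges to an $h$-flow $g(t)$ on $M\times(0,T]$. Finally, given $0<\delta'\le\delta_n$, choose $\bar g$ with $\|g_0-\bar g\|<\delta'/2$. Applying \eqref{e-C0} to $g_k$ and letting $k\to\infty$, we get $\|g(t)-g_0\|\le2\delta'$ for all small $t$.
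\end{proof}

\section{A barrier and a maximum principle}\label{s-barrier}

Fix $s\in(0,n-2)$ and $\Lambda>1$ such that
\begin{equation}\label{e-beta}
\beta:=1+\frac s2<\frac n{2\Lambda^2}.
\end{equation}
In this section $h$ is a smooth metric and $g(t)$, $0\le t\le T\le1$, is \emph{any} family of metrics which are $\Lambda$-close to $h$. The operators $\Box$ and $L$ are defined as before. All constants depend only on $(M,h)$, $s$ and $\Lambda$.

Fix a smooth function $\rho$ on $M\times M$ which equals $d_h^2/(4\Lambda)$ near the diagonal and satisfies $0<\rho\le d_h^2$ off the diagonal. Write $\rho_p=\rho(p,\cdot)$. Then $|\Box\rho_p|+|d\rho_p|_g\le C$ on $M$. Moreover $|d\rho_p|^2=\rho_p/\Lambda$ near $p$, and $\wn^2\rho_p=h/(2\Lambda)$ at $p$. By \eqref{e-beta} and compactness, there is $r_0\in(0,1]$ such that, for all $p$,
\begin{equation}\label{e-rho}
|d\rho_p|_g^2\le\rho_p\quad\text{and}\quad\Box\rho_p\ge\beta\qquad\text{where }\rho_p\le2r_0^2.
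\end{equation}

\begin{lma}\label{l-barrier}
For $p\in M$ and $0<r\le r_0$ there is a smooth positive function $v$ on $\{(x,t)\in M\times[0,T]:\rho_p(x)+t>r^2\}$ such that:
\begin{enumerate}
\item[(i)] $Lv\ge-v^2$;
\item[(ii)] $v\to\infty$ as $\rho_p+t\to r^2$;
\item[(iii)] $v\le Cr^st^{-\beta}$ for $t\ge2r^2$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $\rho=\rho_p$, $\tau=t+r^2$ and $z=(\rho+t)/r^2$. We have
$$
L\big(\tau^{-\beta}e^{-\rho/\tau}\big)=\tau^{-\beta}e^{-\rho/\tau}\left(\frac{\Box\rho-\beta}{\tau}+\frac{\rho-|d\rho|_g^2}{\tau^2}\right).
$$
By \eqref{e-rho} this is nonnegative where $\rho\le2r_0^2$. Elsewhere it is at least $-C\tau^{-\beta-2}e^{-2r_0^2/\tau}\ge-B$ for a constant $B>0$. Thus
$$
K=r^s\big(\tau^{-\beta}e^{-\rho/\tau}+Bt\big)
$$
satisfies $LK\ge0$. Where $z\le2$ we have $\tau\le3r^2$ and $\rho/\tau\le2$. Since $s-2\beta=-2$, it follows that $K\ge3^{-\beta}e^{-2}r^{-2}$ there.

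Fix a smooth $f:(1,\infty)\to[0,\infty)$ with $f(z)=(z-1)^{-2}$ near $z=1$ and $f=0$ on $[2,\infty)$. Then $|f'|+|f''|\le C(1+f^2)$. The function $w=r^{-2}f(z)$ satisfies
$$
Lw=r^{-4}\Big((1-\Box\rho)f'(z)-r^{-2}|d\rho|_g^2\,f''(z)\Big).
$$
This vanishes where $z\ge2$. Where $z\le2$ we have $|d\rho|_g^2\le2r^2$, and so
$$
|Lw|\le Cr^{-4}\big(1+f(z)^2\big)\le A(K^2+w^2)
$$
for a constant $A>0$. Hence $v=A(K+w)$ satisfies $Lv\ge-A^2(K^2+w^2)\ge-v^2$. Property (ii) holds because $f(z)\to\infty$ as $z\to1$, and (iii) holds because $w=0$ for $t\ge2r^2$.
\end{proof}

In the following estimate, nothing is assumed about the size of $u(\cdot,0)$ inside the balls.

\begin{prop}\label{p-MP}
Let $u$ be a smooth function on $M\times[0,T]$ with $Lu\le-u^2$ wherever $u>0$. Suppose that $u(\cdot,0)\le0$ outside the union of finitely many balls $B(p_i,r_i)$ with $r_i\le r_0$. Then
$$
u(\cdot,t)\le Ct^{-\beta}\sum_ir_i^s\qquad\text{for }\ 2\max_ir_i^2\le t\le T.
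$$
\end{prop}

\begin{proof}
Let $v_i$ be the barrier for $(p_i,r_i)$. The intersection $\Omega$ of the domains of the $v_i$ is relatively open in $M\times[0,T]$. On $\Omega$ the sum $v=\sum_iv_i$ satisfies $Lv\ge-\sum_iv_i^2\ge-v^2$.

Suppose that $u>v$ somewhere in $\Omega$. Since $u$ is bounded, Lemma \ref{l-barrier}(ii) shows that $u-v$ attains a positive maximum at some $(x,t)\in\Omega$. If $t=0$, then $d_h^2(p_i,x)\ge\rho_{p_i}(x)>r_i^2$ for all $i$, so $u(x,0)\le0$, which is impossible. If $t>0$, then at this point
$$
0\le L(u-v)\le v^2-u^2<0,
$$
which is also impossible. Hence $u\le v$ on $\Omega$, and Lemma \ref{l-barrier}(iii) gives the estimate.
\end{proof}

\section{Rigidity on compact manifolds}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $s\in(0,n-2)$ such that $\Sigma$ has zero $s$-dimensional Hausdorff measure, and then $\Lambda>1$ satisfying \eqref{e-beta}. Take $h$, $T$, $g_k(t)$ and $g(t)$ from Proposition \ref{p-flow}. Put
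$$
\lambda(t)=1-\tfrac2n\sigma_0t,\qquad\kappa(t)=\sigma_0/\lambda(t)\le0,
$$
so that $\kappa'=\frac2n\kappa^2$ and $\lambda'=-\frac2n\kappa\lambda$.

\medskip
\noindent\emph{Step 1: $\cR_{g(t)}\ge\kappa(t)$ for $0<t\le T$.}
By \eqref{e-R}, the function $u_k=\frac2n(\kappa-\cR_{g_k})$ satisfies
$$
Lu_k\le\tfrac4{n^2}\big(\kappa^2-\cR_{g_k}^2\big)=u_k\big(\tfrac4n\kappa-u_k\big)\le-u_k^2\qquad\text{where }u_k>0.
$$
Here $L$ is the operator of $g_k$. Fix $t\in(0,T]$. Given $\e>0$, cover the compact set $\Sigma$ by finitely many open balls $B(p_i,r_i)$ with $\sum_ir_i^s<\e$. If $\e$ is small, then $r_i\le r_0$ and $2r_i^2\le t$ for all $i$. For large $k$ these balls cover the closure of $\Sigma(1/k)$, so $u_k(\cdot,0)\le0$ outside them. Proposition \ref{p-MP} gives $u_k(\cdot,t)\le Ct^{-\beta}\e$, with $C$ independent of $k$ and $\e$. Now let $k\to\infty$ and then $\e\to0$.

\medskip
\noindent\emph{Step 2: the metrics $g(t)$ are Einstein.}
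The volume $V(t)$ of $g(t)$ tends to $1$ as $t\to0$, and by Step 1
\begin{equation}\label{e-vol}
V'=-\int_M\cR_g\,d\mu_g\le-\kappa V.
\end{equation}
Hence $V\le\lambda^{n/2}$. So $G=g(T)/\lambda(T)$ has volume at most $1$, and $m:=\min\cR_G\ge\sigma_0$.

We now use the familiar argument from the smooth case. A conformal metric $\phi^{4/(n-2)}G$ of unit volume has $\int_M\phi^{2n/(n-2)}d\mu_G=1$ and total scalar curvature
$$
\int_M\Big(\tfrac{4(n-1)}{n-2}|d\phi|_G^2+\cR_G\phi^2\Big)d\mu_G .
$$
If $m>0$, the Sobolev inequality gives $Y([G])>0$, contrary to $\sigma(M)\le0$. So $m\le0$. Since $\int_M\phi^2d\mu_G\le1$ by H\"older's inequality, we get $m\le Y([G])\le\sigma_0$. Thus $m=\sigma_0$, and the nonnegative function $\cR_g-\kappa$ vanishes somewhere on $M\times\{T\}$. By \eqref{e-R},
$$
L(\cR_g-\kappa)=\tfrac2n(\cR_g+\kappa)(\cR_g-\kappa)+2\big|\Ric_g-\tfrac1n\cR_g\,g\big|_g^2 .
$$
The strong maximum principle gives $\cR_g\equiv\kappa$ on $M\times(0,T]$, and then the same equation gives $\Ric_g=\frac\kappa ng$. Equality now holds in \eqref{e-vol}, so $V=\lambda^{n/2}$. In particular, $G$ is Einstein with unit volume and scalar curvature $\sigma_0$.

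\medskip
\noindent\emph{Step 3: the isometry.}
Let $\Phi_t$, $0<t\le T$, be the diffeomorphisms with $\p_t\Phi_t=-W\circ\Phi_t$ and $\Phi_T=\mathrm{id}$. By Step 2 the Ricci flow $\widehat g=\Phi_t^*g(t)$ satisfies $\p_t\widehat g=(\lambda'/\lambda)\widehat g$, so $\widehat g=\lambda G$. Hence $\Psi_t=\Phi_t^{-1}$ satisfies
$$
\Psi_t^*G=g(t)/\lambda(t)\longrightarrow g_0\qquad\text{uniformly as }t\to0.
$$
The maps $\Psi_t$ are therefore uniformly Lipschitz. Along some sequence $t_j\to0$ they converge uniformly to a map $\Psi$ with $d_G(\Psi(x),\Psi(y))=d_{g_0}(x,y)$ for all $x,y\in M$. As a uniform limit of surjections of a compact space, $\Psi$ is onto. This proves (ii). Since $g_0$ and $G$ are uniformly equivalent to $h$, the map $\Psi$ is bi-Lipschitz with respect to $h$.

The Myers--Steenrod theorem \cite{MS} says that a distance preserving bijection between connected smooth Riemannian manifolds, complete or not, is a smooth Riemannian isometry. Let $U$ be a component of $M\setminus\Sigma$. By (ii), $\Psi$ maps $U$ homeomorphically onto an open set and preserves the lengths of continuous curves. So it preserves the intrinsic distances of the smooth manifolds $(U,g_0)$ and $(\Psi(U),G)$, and (i) follows.

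Finally, pull back the smooth structure of $M$ by the homeomorphism $\Psi$. The new structure agrees with the old one on $M\setminus\Sigma$, where $\Psi$ is a diffeomorphism onto its image. In the new structure $\Psi^*G$ is a smooth metric on $M$. It equals $g_0$ on $M\setminus\Sigma$ by (i), and its distance function is $d_{g_0}$ by (ii). This proves (iii).
\end{proof}

\begin{rem}
Step 1 does not involve the Yamabe invariant or the volume. It shows that if a continuous metric on a closed manifold is smooth with $\cR\ge c$ outside a compact set of Hausdorff dimension less than $n-2$, for a constant $c\le0$, then it is a uniform limit of smooth metrics with $\cR\ge c$. Compare \cite[Corollary 4.2]{LT}.
\end{rem}

\end{document}
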